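\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Two Short Simple Geodesic Loops]{Two Short Simple Geodesic Loops at Every Point of a Smooth 2-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I. Beach proved that every point $p$ of an analytic Riemannian 2-sphere of diameter $d$ is the base point of two simple geodesic loops of lengths at most $8d$ and $14d$. We remove the analyticity hypothesis and lower these bounds to $7d/2$ and $5d$. The two loops also have lengths at most $4R$ and $6R$, where $R$ is the greatest distance from $p$ to another point, and the bound $4R$ is optimal.
\end{abstract}

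\maketitle

\section{Introduction}

Let $p$ be a point of a Riemannian manifold. By a geodesic loop at $p$ we mean a non-constant geodesic segment with both ends at $p$. It is simple if it has no other self-intersection. A theorem of J.-P. Serre \cite{serre} gives infinitely many geodesic loops at each point of a closed manifold, and one can ask how short the first few of them must be. On a 2-sphere of diameter $d$, R. Rotman \cite{rotman} showed that the shortest has length at most $4d$. A. Nabutovsky and Rotman \cite{nr} bounded the length of the $k$th by $20kd$, and H. Y. Cheng \cite{cheng} reduced this to $6kd$. These results do not say that the loops are simple, or that their images differ.

For simple curves, the model is the Lusternik--Schnirelmann theorem on three simple closed geodesics, which Y. Liokumovich, Nabutovsky and Rotman \cite{lnr} made quantitative. I. Beach \cite{beach} obtained a version with a prescribed base point: if the metric is analytic, then every point carries two simple geodesic loops of lengths at most $8d$ and $14d$. Our main result strengthens her theorem as follows.

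\begin{theorem}\label{theorem:main}
Let $M$ be a smooth Riemannian 2-sphere of diameter $d$, let $p\in M$, and put $R=\max_{x\in M}\dist(p,x)$. Then there are two simple geodesic loops at $p$, with distinct images, whose lengths are at most
\[
L_1=\min\Big\{4R,\ d+\frac52R\Big\}\leq\frac72d
\qquad\text{and}\qquad
L_2=\min\{6R,\ 2d+3R\}\leq 5d .
\]
\end{theorem}

\noindent These bounds are also smaller than the bounds $4d$ and $12d$ quoted above for loops that need not be simple. In the other direction we prove the following.

\begin{theorem}\label{theorem:examples}
For every $\kappa>0$ there is a smooth 2-sphere with a point $p$ at which every geodesic loop has length at least $(4-\kappa)R$. There is another on which every geodesic loop at $p$ has length at least $(3-\kappa)d$.
\end{theorem}

\noindent Thus $4R$ is the optimal bound for the first loop in terms of $R$. We do not determine the optimal constants in terms of $d$, and we do not know whether $6R$ is optimal.

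The outline of our proof is that of \cite{lnr, beach}. We cut the surface along minimizing geodesics supplied by Berger's lemma, sweep out the pieces by short meridians, and apply a Lusternik--Schnirelmann argument to pairs of meridians. We carry this out on a disk, obtained by opening $p$ into a short boundary circle. The existence of two simple orthogonal geodesic chords on a disk with convex boundary is due to J. Hass and P. Scott \cite{hs} and D. Ko \cite{ko}, and the device of attaching a convex collar appears in work of H. Gluck and W. Ziller \cite{gz}. The closest quantitative result is Beach's paper \cite{beach2} on disks with boundary length $P$. When no short stable chord obstructs her construction, she obtains meridians of length $3d+P$ and chords of lengths $4d+P$ and $6d+2P$. Our Lemma \ref{lemma:three} is a version of that meridian bound.

Three further ingredients are needed here. The first is that opening $p$ creates no spurious chords when there is only one short loop. The second is a treatment of an obstructing loop that costs no length and needs no information about the cut locus. The third is a second use of the diameter, which shortens the meridians from $3d$ to $5d/2$.

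In Section \ref{sec:opening} we pass from loops to chords (Lemma \ref{lemma:opening}). Section \ref{sec:flow} collects what we need about the curve shortening flow (Lemma \ref{lemma:fates}). In Section \ref{sec:slicings} we divide the disk into sectors (Lemma \ref{lemma:decomposition}) and construct the meridians; the main estimate is Lemma \ref{lemma:key}. Theorem \ref{theorem:main} is proved in Section \ref{sec:counting} and Theorem \ref{theorem:examples} in Section \ref{sec:examples}.

\section{Results}

We write $L(\gamma)$ for the length of a curve and $*$ for concatenation. Loops and chords are counted up to reversal.

\subsection{Opening the Base Point}\label{sec:opening}

\begin{definition}[Chords]
A collared disk is a Riemannian 2-disk $N$ whose metric is a product near $\partial N$, so that its double $\widehat N$ is a smooth sphere. A chord is an embedded arc that meets $\partial N$ exactly at its endpoints and whose double is smooth. Its sides are the closures of the two components of its complement.
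\end{definition}

\noindent In particular, a geodesic chord is simple and is orthogonal to $\partial N$ at both ends.

In polar coordinates on a small ball $\{r\leq r_0\}$ about $p$, the metric of $M$ is $dr^2+r^2\omega^2d\theta^2$, where $\omega=1+O(r^2)$, $\partial_r\omega=O(r)$ and $\partial_r^2\omega=O(1)$. Fix a smooth convex function $\varphi$ on $[0,\infty)$ that is a positive constant near $0$ and satisfies $\varphi(x)=x$ for $x\geq2$. Fix a smooth cutoff $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $\epsilon<r_0/2$, let $N_\epsilon$ be the collared disk obtained by replacing the ball with the annulus $A=[0,r_0]\times S^1$ and the metric
\[
dr^2+\varphi_\epsilon^2\omega_\epsilon^2\,d\theta^2,\qquad
\varphi_\epsilon=\epsilon\varphi(r/\epsilon),\qquad
\omega_\epsilon=1+\chi(r/\epsilon)(\omega-1).
\]
The metric is unchanged for $r\geq2\epsilon$, and the radial lines are still unit speed geodesics. Hence the greatest distance to $\partial N_\epsilon$ is $R$. The boundary has length $O(\epsilon)$ and the diameter is at most $d+O(\epsilon)$. The Gauss curvature on $A$ is
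\[
K=-\frac{\varphi_\epsilon''}{\varphi_\epsilon}-2\frac{\varphi_\epsilon'}{\varphi_\epsilon}\frac{\partial_r\omega_\epsilon}{\omega_\epsilon}-\frac{\partial_r^2\omega_\epsilon}{\omega_\epsilon}.
\]
Since $\varphi_\epsilon''\geq0$, $0\leq\varphi_\epsilon'\leq1$ and $\varphi_\epsilon\geq r$, it is bounded above independently of $\epsilon$. So for all sufficiently small $r_0$,
\begin{equation}\label{eq:curvature}
\int_A\max\{K,0\}<1 .
\end{equation}

\begin{lemma}\label{lemma:opening}
Let $\epsilon_j\to0$, and let $\gamma_j$ be a geodesic chord of $N_{\epsilon_j}$ with $\limsup L(\gamma_j)\leq\Lambda$. Then $M$ has a simple geodesic loop at $p$ of length at most $\Lambda$. If it has only one such loop $\eta$, and $L(\eta)<\Lambda$, then $\gamma_j=\eta$ for all large $j$.
\end{lemma}

\begin{proof}
We may pass to subsequences freely. The maps $N_\epsilon\to M$ collapsing the boundary to $p$ are uniformly Lipschitz, so we can assume that the $\gamma_j$ converge uniformly to a loop at $p$. Away from $p$ the convergence is smooth. The limit makes a finite number $m\geq1$ of excursions from $p$, and each is a geodesic loop of length at most $\Lambda$. A self-intersection of an excursion away from $p$ would be transverse, and would persist in $\gamma_j$. So each excursion is simple, which proves the first claim.

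Now suppose every excursion is $\eta$, with one orientation or the other. Decrease $r_0$ so that $\eta\cap A$ consists of two radial segments. For large $j$, the part of $\gamma_j$ outside $A$ consists of $m$ disjoint parallel strands that are $C^1$-close to $\eta$. The part in $A$ consists of the two radial end segments and $m-1$ arcs with both endpoints on the circle $\{r=r_0\}$.

Suppose $m\geq2$. Each of these arcs cuts off a disk from $A$. This disk misses the end segments, because they reach $\partial N_{\epsilon_j}$. Let $\Delta$ be an innermost such disk. Its two corners are consecutive among the $2m$ endpoints of the strands. If they were near different ends of $\eta$, they would be the two ends of one strand, and $\gamma_j$ would contain a closed curve. So they are near the same end. Then $\Delta$ is bounded by a geodesic and a circular arc of length $o(1)$, meeting at angles $\pi/2+o(1)$. The Gauss--Bonnet formula gives $\int_\Delta K=\pi+o(1)$, contrary to \eqref{eq:curvature}.

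Hence $m=1$, and $\gamma_j$ meets $A$ only in radial segments. It is therefore a simple geodesic loop of $M$. Its length tends to $L(\eta)<\Lambda$, so it equals $\eta$ for large $j$.
\end{proof}

\subsection{Shortening Chords}\label{sec:flow}

In this section and the next, $N$ is a collared disk with diameter $D$ and boundary length $P$. We write $r$ for the distance to $\partial N$ and $R$ for the maximum of $r$.

We use M. Grayson's theorem \cite{grayson} (see also \cite[Theorem 2.1]{dmms}). Under the curve shortening flow, a smooth embedded closed curve on a closed surface stays embedded and depends continuously on the initial curve. Either the flow exists for all time, or the curve shrinks to a point in finite time. The flow on $\widehat N$ commutes with the reflection, so it defines a flow $C_t$ of chords and a flow $X_t$ of their sides. If $k$ is the geodesic curvature, then $\frac{d}{dt}L(C_t)=-\int k^2$.

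We also use the usual consequences of the maximum principle. Inclusions between sides are preserved, and two different chords with nested sides become disjoint at once. A non-geodesic chord that is convex towards a side becomes strictly convex at once, and it moves monotonically into that side.

We say that a side $X$ \emph{collapses} if $X_t$ shrinks to a point in finite time, and that it is \emph{immortal} if its flow exists for all time. For every side $X$, exactly one of the following holds: $X$ collapses, the opposite side collapses, or $X$ is immortal.

\begin{lemma}\label{lemma:fates}
\leavevmode
\begin{enumerate}
\item Every side of sufficiently small area collapses, and collapsing is an open condition.
\item If $X$ is immortal, then along some sequence of times the chords $C_t$ converge in $C^1$ to a geodesic chord.
\item Suppose $N$ has exactly one geodesic chord of length at most $\Lambda$. Then the immortal sides of chords of length at most $\Lambda$ split into two relatively open classes, and opposite sides lie in different classes.
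\end{enumerate}
\end{lemma}

\begin{proof}
By Gauss--Bonnet, $\frac{d}{dt}\area X_t=-\pi+\int_{X_t}K$. This is at most $-\pi/2$ once the area is small. Together with continuous dependence, this proves (1).

Consider any sequence of chords with bounded length and $\int k^2\to0$. Their lengths are bounded below, since a very short embedded closed curve has $\int|k|\geq\pi$. So a subsequence of their doubles converges in $C^1$ to a closed geodesic. As a limit of embedded curves on an orientable surface, it has no transverse self-intersection and is not multiply covered. It is therefore the double of a geodesic chord. An immortal flow has $\int_0^\infty\int k^2<\infty$, so (2) follows.

For (3), let $\eta$ be the geodesic chord and $E_\pm$ its sides. Measure the distance between two sides by the area of their symmetric difference. Let $B_\pm$ be the open ball of radius $a=\frac14\area N$ about $E_\pm$. By the previous paragraph, there is $c>0$ such that $\int k^2\geq c$ for every chord of length at most $\Lambda$ whose sides lie outside $B_+\cup B_-$. While $X_t$ is outside these balls, its speed is at most
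\[
\int|k|\leq\Big(\Lambda\int k^2\Big)^{1/2}\leq-(\Lambda/c)^{1/2}\frac{d}{dt}L(C_t).
\]
So travelling from one ball to the other uses up length at least $\mu=2a(c/\Lambda)^{1/2}$.

Along an immortal flow the length decreases to $L(\eta)$. At some time it is less than $L(\eta)+\mu$ while $X_t$ lies in one of the two balls, and after that $X_t$ never enters the other ball. We classify $X$ according to this ball. The condition defining each class is open.
\end{proof}

\subsection{Short Meridional Slicings}\label{sec:slicings}

\begin{definition}[Sectors]
A sector is a closed region $F\subset N$ bounded by an arc of $\partial N$ and two simple geodesics $\alpha,\beta$, called its edges. The edges run from an interior point $q$, the apex, to $\partial N$, which they meet orthogonally. They are disjoint except at $q$, where the angle of $F$ is at most $\pi$. The sector is strict if this angle is less than $\pi$. The inner side of a chord in $F$ is the side contained in $F$. We call $F$ free if the following hold.
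\begin{enumerate}
\item The inner side of every chord in $F$, other than $\alpha\cup\beta$, collapses.
\item There are chords in $F\setminus(\alpha\cup\beta)$, strictly convex towards their inner sides, that converge to $\alpha\cup\beta$ uniformly, in length, and in $C^1$ away from $q$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:strict}
Let $F$ be a strict sector and let $\Lambda>L(\alpha)+L(\beta)$. If $F$ contains no geodesic chord of length at most $\Lambda$, then $F$ is free.
\end{lemma}

\begin{proof}
Round the corner of $\alpha\cup\beta$ in a small neighbourhood of $q$, obtaining a convex chord of length less than $\Lambda$. It moves monotonically into $F$. By Lemma \ref{lemma:fates}(2) it is not immortal, so its inner side collapses. Flowing such roundings for a short time gives the chords required in (2). Any chord in $F$ misses the corner $q$, so it lies in the inner side of a sufficiently tight rounding. This gives (1).
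\end{proof}

The next lemma divides $N$ into sectors. It is what allows us to dispense with analyticity.

\begin{lemma}\label{lemma:decomposition}
Let $\Lambda>2R$, and suppose $N$ has at most one geodesic chord of length at most $\Lambda$. Then there are a point $q$ and shortest paths $\tau_1,\dots,\tau_n$ from $q$ to $\partial N$, with $2\leq n\leq4$, that cut $N$ into sectors $F_1,\dots,F_n$ satisfying one of the following.
\begin{enumerate}
\item[(i)] Every $F_i$ is free.
\item[(ii)] We have $n=3$, the sectors $F_1$ and $F_2$ are free, and $F_3$ is strict and contains a geodesic chord $\eta$ of length at most $\Lambda$ that is disjoint from its edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an interior point $x$ critical if the initial directions of the shortest paths from $x$ to $\partial N$ do not lie in an open half-plane. If $x$ is not critical, some direction makes an obtuse angle with all of them, and $r$ increases in that direction. So every local maximum of $r$ is critical, which is Berger's lemma.

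At a critical point, either two of the directions are opposite, or three of them cut the plane into angles less than $\pi$. Suppose some critical point is of the second kind. It is then the apex of three strict sectors. A geodesic chord contained in one of them cannot touch an edge, for it would then continue along that edge through the corner. So Lemma \ref{lemma:strict} gives (i) or (ii).

Otherwise, every critical point is the midpoint of a geodesic chord of length at most $2R$. This chord $\eta$ is unique, so there is exactly one critical point $q$. The two halves $\alpha,\beta$ of $\eta$ are shortest paths. Let $E$ be a side of $\eta$. If $E$ contains a third shortest path from $q$, that path divides $E$ into two strict sectors, which are free by Lemma \ref{lemma:strict}. It remains to show that $E$ is itself free if there is no such path.

Shortest paths to $\partial N$ from points of $E\setminus\eta$ do not meet $\eta$. Hence all shortest paths from a small semicircle about $q$ in $E$ are close to $\alpha$ or to $\beta$. Both possibilities occur, at the two ends of the semicircle. By connectedness, some point $x$ of the semicircle has shortest paths $\alpha'$ and $\beta'$ of both kinds. We have $x\notin\eta$, since points of $\eta\setminus\{q\}$ have only one shortest path. Let $F'$ be the region cut off by $\alpha'\cup\beta'$ that misses $\eta$.

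The angle of $F'$ at $x$ is not $\pi$, since $\eta$ is unique. Suppose it exceeds $\pi$. As $x$ is not critical, $r$ increases in a direction that is obtuse to both $\alpha'$ and $\beta'$, and such a direction points into $F'$. But $r\leq r(x)$ on $\partial F'$. So $r$ has a local maximum inside $F'$, which is a second critical point. This is impossible, so $F'$ is a strict sector, and it is free by Lemma \ref{lemma:strict}.

Letting the semicircle shrink, we obtain strictly convex chords in $E\setminus\eta$ that converge to $\eta$ and whose inner sides collapse. Any chord in $E$ other than $\eta$ leaves $\eta$ at once under the flow, and then lies in one of these inner sides. Thus $E$ is free.
\end{proof}

\begin{definition}[Meridians]
A meridian from a point $y$ is an embedded piecewise smooth arc from $y$ to $\partial N$ that meets $\partial N$ only at its endpoint. For meridians from $y$ in a given region, we write $\gamma\sim_H\gamma'$ if for every $\delta>0$ they are isotopic through meridians from $y$ in that region of length less than $H+\delta$. When $\gamma,\gamma'$ are the edges of a sector, we also require the intermediate meridians to meet the edges only at the apex.
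\end{definition}

\noindent Our isotopies will be concatenations of finitely many explicit families of arcs. Where an arc runs along $\partial N$, it is understood to be pushed slightly into the interior. This changes lengths by an arbitrarily small amount.

Let $C$ be a chord that is strictly convex towards a collapsing side $X$. The chords $C_t$, which we call leaves, foliate $X$ minus a point $o$ of the wall $W=X\cap\partial N$. Thus $t$ becomes a function on $X$, and we call a path \emph{monotone} if $t$ is non-decreasing along it. A point $u$ divides its leaf into a left arc and a right arc. We denote their lengths by $\lambda(u)$ and $\rho(u)$, and set both equal to $0$ at $o$. Let $r_X$ be the distance to $W$ measured within $X$. Clearly
\begin{equation}\label{eq:arcs}
\lambda+\rho\leq L(C),\qquad \lambda\geq r_X,\qquad\rho\geq r_X .
\end{equation}
We need two more properties of this foliation.

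First, in coordinates that follow the flow lines, the metric is $a^2dx^2+k^2dt^2$ with $\partial_ta=-k^2a\leq0$. So if $\gamma$ is a monotone path from $u$ to $u'$, then
\begin{equation}\label{eq:lipschitz}
\lambda(u')\leq\lambda(u)+L(\gamma),\qquad\rho(u')\leq\rho(u)+L(\gamma).
\end{equation}
For the same reason, if two monotone paths start at one point and end on one leaf, then the arc of that leaf between their endpoints is no longer than the sum of their lengths.

Second, the double of $X$ is strictly convex, so shortest paths within $X$ are geodesics. Since the leaves are strictly convex, every critical point of $t$ along a geodesic is a strict local maximum. So along a geodesic, $t$ first increases and then decreases, where either stage may be absent. Applying this to the double of a shortest path to $W$ shows that $t$ has positive derivative along such a path, except at its end.

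\begin{lemma}\label{lemma:route}
Let $\gamma$ be a meridian in $X$ from a point $y\in C$. Suppose that $\gamma$ is monotone, or that $t$ strictly increases, then strictly decreases, and then strictly increases along $\gamma$. Let $\ell(u)$ be the length of $\gamma$ from $y$ to $u$. Then
\[
\gamma\sim_H(\text{the left arc of }y),\qquad\text{where }H=\max_{u\in\gamma}\big(\ell(u)+\lambda(u)\big)+P .
\]
The same holds for the right arc, with $\rho$ in place of $\lambda$.
\end{lemma}

\begin{proof}
Slide the endpoint of $\gamma$ along $W$ to $o$. This appends a monotone arc of length at most $P$. Along that arc $\lambda$ is either zero or decreasing, so $\ell+\lambda\leq H$ on the extended path.

If $\gamma$ is not monotone, it has three strands. Let $t_1$ be the value of $t$ at its interior local minimum and $t_2>t_1$ the value at its interior local maximum. For $t$ running from $t_1$ to $t_2$, replace the part of $\gamma$ between the points where the second and third strands meet $C_t$ by the arc of $C_t$ joining those points. The new path is no longer than $\gamma$, by the remark after \eqref{eq:lipschitz}. It is also embedded. Indeed, the first strand misses the inserted arc for $t$ near $t_1$, and it cannot enter that arc later without meeting one of the other strands. At $t=t_2$ we have a monotone path. The function $\ell+\lambda$ is non-decreasing along the inserted arc, and $\ell$ has not increased at any other point. So we still have $\ell+\lambda\leq H$.

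We may therefore assume that $\gamma$ is monotone and ends at $o$. After a perturbation that changes $\ell+\lambda$ arbitrarily little, it is transverse to the leaves and meets $W$ only at $o$. For $u\in\gamma$, follow $\gamma$ from $y$ to $u$ and then take the left arc of $u$. This is a meridian of length $\ell(u)+\lambda(u)$. As $u$ moves from $y$ to $o$, these meridians pass from the left arc of $y$ to $\gamma$.
\end{proof}

We apply this inside a free sector $F$ whose edges have length $w$. Let $C$ be one of the strictly convex chords approximating $\alpha\cup\beta$, let $X$ be its inner side, and let $y$ be a point of $C$ nearest to $q$. Here and below, $o(1)$ refers to the limit $C\to\alpha\cup\beta$. Both arcs of $y$ have length $w+o(1)$. Prefix every meridian from $y$ with the short segment from $q$ to $y$. The two arcs of $y$ are then isotopic to $\alpha$ and $\beta$ across the thin region $F\setminus X$, through meridians of length $w+o(1)$. So to connect $\alpha$ to $\beta$ it is enough to connect the two arcs of $y$ within $X$.

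\begin{lemma}\label{lemma:three}
If the edges of a free sector both have length $w$, then $\alpha\sim_{3w+P}\beta$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the left arc of $y$. Along it, $\ell+\rho\leq3w+o(1)$. Now apply Lemma \ref{lemma:route} to the right arc.
\end{proof}

We come to the main estimate. The idea is to travel from $y$ by a shortest path to a well chosen point halfway to the boundary, and to change sides there instead of at $y$.

\begin{lemma}\label{lemma:key}
Suppose the edges of a free sector are shortest paths from its apex $q$ to $\partial N$, and let $w=r(q)$. Then $\alpha\sim_H\beta$ for $H=D+\frac32w+P$.
\end{lemma}

\begin{proof}
Take $C$, $X$ and $y$ as above. We have $r_X(y)\geq r(y)=w-o(1)$. Moreover, every $z\in X$ is joined to $y$ within $X$ by a path of length at most $D+o(1)$. To see this, let $u$ be the last point of $C$ on a shortest path in $N$ from $q$ to $z$. The edges are minimizing, so the arc of $C$ from $y$ to $u$ has length at most $\dist(q,u)+o(1)$. Follow this arc and then the rest of the shortest path.

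\emph{Step 1: choosing the point.} The set $\{r_X=w/2\}$ separates $y$ from $W$ in the disk $X$. It therefore contains a compact connected set $S$ that meets both arcs of $y$. Let $v\in S$, and let $\tau$ be a shortest path in $X$ from $v$ to $W$. Writing $e(u)$ for the length of $\tau$ from $v$ to $u$, define
\[
c_\lambda(\tau)=\max_{u\in\tau}\big(e(u)+\lambda(u)\big),\qquad
c_\rho(\tau)=\max_{u\in\tau}\big(e(u)+\rho(u)\big).
\]
Let these maxima be attained at $u_1$ and $u_2$. By symmetry, assume $e(u_1)\leq e(u_2)$. Since $\tau$ is monotone, \eqref{eq:lipschitz} gives $\rho(u_2)\leq\rho(u_1)+e(u_2)-e(u_1)$. Hence
\[
c_\lambda(\tau)+c_\rho(\tau)\leq2e(u_2)+\lambda(u_1)+\rho(u_1)\leq w+L(C)=3w+o(1).
\]
So at least one of $c_\lambda(\tau)$ and $c_\rho(\tau)$ is at most $\frac32w+o(1)$.

If $v$ lies on the left arc of $y$, then the part of that arc from $y$ to $v$ has length at least $r_X(y)-w/2$. So $\lambda(v)\leq w/2+o(1)$, and \eqref{eq:lipschitz} gives $c_\lambda(\tau)\leq\lambda(v)+w\leq\frac32w+o(1)$. The same holds for $c_\rho$ if $v$ lies on the right arc.

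Choose $\delta=o(1)$ larger than all these errors. Let $S_\lambda$ be the set of $v\in S$ that have a shortest path $\tau$ with $c_\lambda(\tau)\leq\frac32w+\delta$, and define $S_\rho$ likewise. These sets are closed and non-empty, and they cover $S$. So they intersect. We obtain one point $v\in S$ with shortest paths $\tau$ and $\tau'$ to $W$, possibly equal, such that
\begin{equation}\label{eq:choice}
c_\lambda(\tau)\leq\tfrac32w+\delta,\qquad c_\rho(\tau')\leq\tfrac32w+\delta .
\end{equation}

\emph{Step 2: reaching the point.} Let $\sigma$ be a shortest path in $X$ from $y$ to $v$, so that $L(\sigma)\leq D+o(1)$. It is a geodesic and does not touch $W$. If two shortest paths from $v$ meet again, one of them contains the other. Since $\tau$ reaches $W$ and does not contain $y$, it meets $\sigma$ only at $v$. The same is true of $\tau'$. Thus $\sigma*\tau$ and $\sigma*\tau'$ are meridians to which Lemma \ref{lemma:route} applies.

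For $u\in\sigma$ we have $r_X(u)\geq w/2-(L(\sigma)-\ell(u))$. By \eqref{eq:arcs},
\begin{align*}
\ell(u)+\max\{\lambda(u),\rho(u)\}&\leq\ell(u)+L(C)-r_X(u)\\
&\leq L(\sigma)+L(C)-\tfrac12w\leq D+\tfrac32w+o(1).
\end{align*}
By \eqref{eq:choice}, the same bound holds for $\ell+\lambda$ on $\tau$ and for $\ell+\rho$ on $\tau'$. Therefore
\[
(\text{left arc of }y)\sim_{H+o(1)}\sigma*\tau,\qquad
\sigma*\tau'\sim_{H+o(1)}(\text{right arc of }y).
\]

\emph{Step 3: changing sides.} If $\tau=\tau'$ we are done. Otherwise, both paths leave $v$ transversally to its leaf in the direction of increasing $t$. So they bound a strict sector $F'\subset X$ that meets this leaf only at $v$. In particular $y\notin F'$, and hence $\sigma$ meets $F'$ only at $v$. The collapsing side $X$ contains no geodesic chord, so $F'$ is free by Lemma \ref{lemma:strict}. Its edges have length $w/2$. Lemma \ref{lemma:three} gives $\tau\sim_{3w/2+P}\tau'$ within $F'$, and prefixing $\sigma$ gives $\sigma*\tau\sim_{H+o(1)}\sigma*\tau'$.
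\end{proof}

\subsection{Counting Loops}\label{sec:counting}

We first count chords.

\begin{lemma}\label{lemma:counting}
Let $N$ be a collared disk, let $H=\min\{3R,\ D+\frac32R\}+P$, and let $\delta>0$. Then $N$ has a geodesic chord of length at most $R+H+\delta$, and it has at least two geodesic chords of length at most $2H+\delta$.
\end{lemma}

\begin{proof}
Note that $H\geq\frac52R$. If either claim fails, Lemma \ref{lemma:decomposition} applies with the corresponding length bound as $\Lambda$. Index the paths $\tau_i$ counterclockwise modulo $n$, with $F_i$ between $\tau_i$ and $\tau_{i+1}$.

For each free $F_i$, Lemmas \ref{lemma:three} and \ref{lemma:key} give meridians $\Gamma_s\subset F_i$, $s\in[i,i+1]$, of length less than $H+\delta/4$. They run from $\Gamma_i=\tau_i$ to $\Gamma_{i+1}=\tau_{i+1}$, and for $i<s<i+1$ they meet the edges only at $q$. After rounding corners and adjusting the ends, we may take the family to be smooth. We may also assume that each $\Gamma_s$ is a geodesic ray in a fixed small ball about $q$ and an orthogonal geodesic segment near $\partial N$. If all sectors are free, we extend $\Gamma_s$ periodically to $s\in\bR$.

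Suppose $s<s'<s+n$, and that $s$ and $s'$ do not lie in the same open interval $(i,i+1)$ modulo $n$. Then $\Gamma_s$ and $\Gamma_{s'}$ meet only at $q$, and their initial directions $\xi,\xi'$ differ. We join them into a chord by replacing the corner with the curve
\[
x\mapsto\exp_q\big(\psi(-x)\xi+\psi(x)\xi'\big).
\]
Here $\psi$ is a fixed smooth convex function with $\psi(x)-\psi(-x)=x$ that equals $\max\{x,0\}$ outside a very small interval. This curve is embedded, lies in the convex cone spanned by $\xi$ and $\xi'$, and depends continuously and symmetrically on them. The resulting chord has length at most $L(\Gamma_s)+L(\Gamma_{s'})+\delta/2$. Let $X(s,s')$ be its side containing the counterclockwise arc of $\partial N$ from $\Gamma_s$ to $\Gamma_{s'}$. The opposite side is $X(s',s+n)$.

\emph{The first chord.} Suppose there is no geodesic chord of length at most $R+H+\delta$. Then all sectors are free. The chords bounding $X(1,s)$, $1<s<n+1$, have length at most $R+H+\delta$, so none of these sides is immortal. For each $s$, either $X(1,s)$ or its opposite collapses, and both conditions are open. By Lemma \ref{lemma:fates}(1), the first holds for $s$ near $1$ and the second for $s$ near $n+1$. This contradicts the connectedness of the interval.

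\emph{The second chord.} Now suppose $\eta$ is the only geodesic chord of length at most $2H+\delta$. We treat the two cases of Lemma \ref{lemma:decomposition} separately.

In case (ii), consider $X(1,s)$ for $1<s\leq3$. If the rounding is small enough, all these sides lie in $E\setminus\eta$, where $E$ is the side of $\eta$ containing $q$. This remains true under the flow. So their opposites never collapse, and each $X(1,s)$ either collapses or is immortal.

Round the corner of $F_3$ to a convex chord, so tightly that its outer side $Y$ is contained in $X(1,3)$. The side $Y$ grows under the flow, so no side containing it can collapse. If $X(1,s)$ is immortal, then its chord converges to $\eta$ from within $E$ along a sequence of times. At some time, therefore, the evolving side contains a neighbourhood of the compact set $Y\subset E\setminus\eta$. This is an open condition that prevents collapse. So the set of $s\in(1,3]$ for which $X(1,s)$ collapses is both open and closed. It contains all $s$ near $1$ but does not contain $3$, a contradiction.

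In case (i), consider the open annulus
\[
\{(s,s'):s<s'<s+n\}\big/\big((s,s')\sim(s+n,s'+n)\big).
\]
Add one point at each end to obtain a sphere $\Sigma$. In the coordinates $(s+s')/2$ and $s'-s$, the involution $\iota(s,s')=(s',s+n)$ is the antipodal map. The side $X(s,s')$ is defined on the whole annulus except on the open triangles $T_i=\{i<s<s'<i+1\}$ and their images under $\iota$.

Let $V_+\subset\Sigma$ consist of the parameters at which $X(s,s')$ collapses, the triangles $T_i$, and the point added at the end $s'=s$. Put $V_-=\iota(V_+)$. These sets are disjoint, and we claim that they are open. At a point of $\partial T_i$ in the annulus, $X(s,s')$ is the inner side of a chord in the free sector $F_i$. So it collapses, unless that chord is $\tau_i\cup\tau_{i+1}=\eta$. In either case the point is not in $V_-$. By symmetry $V_+$ misses the closure of each $\iota(T_i)$. Lemma \ref{lemma:fates}(1) now shows that $V_+$ is open in the annulus. If $s'-s$ is small, then either $(s,s')$ lies in some $T_i$, or $s$ and $s'$ are close to the same integer and $X(s,s')$ has small area. So $V_+$ also contains a neighbourhood of the added point.

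The compact set $Z=\Sigma\setminus(V_+\cup V_-)$ consists of the parameters at which $X(s,s')$ is immortal. It is non-empty because $\Sigma$ is connected. All our chords have length at most $2H+\delta$. So by Lemma \ref{lemma:fates}(3), $Z$ is the disjoint union of two compact sets $Z_\pm$ that are exchanged by $\iota$. Using the round metric on $\Sigma$, define
\[
\Phi=\big(\dist(\cdot,\Sigma\setminus V_+)-\dist(\cdot,\Sigma\setminus V_-),\ \dist(\cdot,Z_+)-\dist(\cdot,Z_-)\big).
\]
Then $\Phi:\Sigma\to\bR^2$ is continuous and odd. Its first component is non-zero off $Z$ and its second is non-zero on $Z$. This contradicts the Borsuk--Ulam theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Apply Lemma \ref{lemma:counting} to $N_\epsilon$ with $\delta=\epsilon$. We obtain a geodesic chord of length at most $L_1+O(\epsilon)$ and two distinct geodesic chords of length at most $L_2+O(\epsilon)$. By Lemma \ref{lemma:opening}, $M$ has a simple geodesic loop $\eta$ at $p$ with $L(\eta)\leq L_1<L_2$. If $\eta$ were the only one of length at most $L_2$, the same lemma would show that both chords equal $\eta$ for small $\epsilon$. So there is a second simple geodesic loop at $p$ of length at most $L_2$. A simple loop at $p$ is determined by its image up to reversal, so the two images are distinct.
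\end{proof}

\subsection{Lower Bounds}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{theorem:examples}]
Fix $T\in\{0,1\}$, and let $\epsilon$ be small compared with $\kappa$. Choose a smooth function $f$, positive on $(0,\infty)$, with $f(r)=\pi r/6$ near $0$, $f\leq\epsilon$ on $[0,T]$, and $f=1$ on $[T+\epsilon,\infty)$. Then $dr^2+f(r)^2d\theta^2$, with $\theta\in\bR/12\bZ$, is a smooth metric on the plane. Let $p$ be the origin.

Put $\vartheta=\dist(\theta,4\bZ)\in[0,2]$, and take the disk $\{r\leq T+1-\epsilon\vartheta\}$. Glue its boundary to itself by identifying the points with $\theta=4i+2\pm x$, for $0\leq x\leq2$ and $i=0,1,2$. The result is a sphere in which the seam is a tripod. The region $\{r\geq T+\epsilon\}$ is flat except at four cone points. With $\zeta=\arctan\epsilon$, the centre of the tripod has angle $3(\pi-2\zeta)$ and each tip has angle $\pi+2\zeta$. Within this region, the set $\{\vartheta<2\}$ is isometric to part of the cone at the centre. Each component of $\{\vartheta>0\}$ is isometric to part of the cone at a tip.

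Smooth each cone point in a disk of radius much smaller than $\epsilon$. For a cone of angle $\Omega$ we use a metric $dx^2+G(x)^2d\phi^2$, $\phi\in\bR/\Omega\bZ$, where $G(0)=0$ and $G'$ passes monotonically from the constant $2\pi/\Omega$ to the constant $1$. Along a complete geodesic of the smoothed cone with Clairaut constant $c>0$, the total change in $\phi$ is
\[
\int_c^\infty\frac{2c\,dG}{G'\,G\sqrt{G^2-c^2}} .
\]
This lies between $\pi$ and $\Omega/2$. For a geodesic through the vertex, the change is $\Omega/2$.

Let $M$ be the resulting smooth sphere, and suppose $\gamma$ is a geodesic loop at $p$ of length less than $2T+4-\kappa$. It begins and ends with segments on which $\theta$ is constant, each reaching the seam or a smoothed disk. These segments have length $T+1-O(\epsilon)$. The part of $\gamma$ between them has length less than $2-\kappa+O(\epsilon)$, and it begins and ends at height $r=T+1-O(\epsilon)$. So it stays in $\{r>T+\epsilon\}$, and $\vartheta$ varies along it by less than $2-\kappa/2$. Consequently $\gamma\cap\{r\geq T+\epsilon\}$ lies in $\{\vartheta<2-\kappa/4\}$ or in one component of $\{\vartheta>\kappa/4\}$. It is therefore a geodesic segment in one of the four smoothed cones.

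Extend this segment to a complete geodesic of that cone. Each of its two ends is parallel to a segment $\theta=\mathrm{const}$ issuing from the cone point. There are three such segments at the centre, evenly spaced, and one at a tip. So the total change in $\phi$ is a multiple of $\pi-2\zeta$ in the first case and of $\pi+2\zeta$ in the second. But it lies in $[\pi,3\pi/2-3\zeta]$ in the first case and in $[\pi/2+\zeta,\pi]$ in the second, and these intervals contain no such multiples. Hence every geodesic loop at $p$ has length at least $2T+4-\kappa$.

For $T=0$ we have $R=1+O(\epsilon)$, which gives the first example. For $T=1$, every point is within $1+O(\epsilon)$ of the circle $\{r=1\}$, whose length is at most $12\epsilon$. So $d\leq2+O(\epsilon)$, while every loop has length at least $6-\kappa$. This gives the second example. Since $\kappa$ is arbitrary, the theorem follows.
\end{proof}

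\begin{thebibliography}{99}

\bibitem{beach} I. Beach, \emph{Short simple geodesic loops on a 2-sphere}, arXiv:2407.12673.

\bibitem{beach2} I. Beach, \emph{Short simple orthogonal geodesic chords on a 2-disk with convex boundary}, arXiv:2507.07797.

\bibitem{cheng} H. Y. Cheng, \emph{Curvature-free linear length bounds on geodesics in closed Riemannian surfaces}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5217--5237.

\bibitem{dmms} G. De Philippis, M. Marini, M. Mazzucchelli and S. Suhr, \emph{Closed geodesics on reversible Finsler 2-spheres}, J. Fixed Point Theory Appl. \textbf{24} (2022); arXiv:2002.00415.

\bibitem{gz} H. Gluck and W. Ziller, \emph{Existence of periodic motions of conservative systems}, in Seminar on Minimal Submanifolds, Ann. of Math. Stud. \textbf{103}, Princeton Univ. Press, 65--98.

\bibitem{grayson} M. Grayson, \emph{Shortening embedded curves}, Ann. of Math. \textbf{129} (1989), 71--111.

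\bibitem{hs} J. Hass and P. Scott, \emph{Shortening curves on surfaces}, Topology \textbf{33} (1994), 25--43.

\bibitem{ko} D. Ko, \emph{Existence and Morse index of two free boundary embedded geodesics on Riemannian 2-disks with convex boundary}, arXiv:2309.09896.

\bibitem{lnr} Y. Liokumovich, A. Nabutovsky and R. Rotman, \emph{Lengths of three simple periodic geodesics on a Riemannian 2-sphere}, Math. Ann. \textbf{367} (2017), 831--855.

\bibitem{nr} A. Nabutovsky and R. Rotman, \emph{Linear bounds for lengths of geodesic loops on Riemannian 2-spheres}, J. Differential Geom. \textbf{89} (2011), 217--232.

\bibitem{rotman} R. Rotman, \emph{The length of a shortest geodesic loop at a point}, J. Differential Geom. \textbf{78} (2008), 497--519.

\bibitem{serre} J.-P. Serre, \emph{Homologie singuli\`ere des espaces fibr\'es}, Ann. of Math. \textbf{54} (1951), 425--505.

\end{thebibliography}

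\end{document}
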